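\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\sd}{\mathbin{\Delta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A sharper hypergraph Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
The girth of a hypergraph is the size of its smallest even cover. Feige's hypergraph Moore bound, proved in 2026, says that a $k$-uniform hypergraph with $n$ vertices and $\Omega(n(n/\rho)^{k/2-1})$ hyperedges has girth $O(\rho\log(en/\rho))$. We strengthen it in two ways. First, we bound the girth by $O(\log(n/\rho)/\log(1+k/\rho))$ for all $0<\rho\le n/2$, with an absolute constant. This saves a factor of order $k$ when $\rho\ge k$. Second, we show that a hypergraph of girth greater than $g$ has $O_k(n^{k/2+(1+\eta)k/(2g)})$ hyperedges, where $\eta\to0$ as $k,g\to\infty$. This halves the best previous excess over the exponent $k/2$ and matches the random construction. Thus, for dense hypergraphs of large uniformity, the usual factor of two between the Moore bound and the probabilistic method disappears. For sparse hypergraphs a logarithmic gap remains.
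\end{abstract}

\maketitle

\section{Introduction}

By the \emph{Moore bound}, as proved for irregular graphs by Alon, Hoory, and Linial~\cite{AHL}, an $n$-vertex graph of average degree $d>2$ has girth at most about $2\log_{d-1}n$. The probabilistic method produces graphs with about half this girth, and the best constant is unknown. This paper concerns the same comparison for $k$-uniform hypergraphs.

An \emph{even cover} is a nonempty set of hyperedges in which all vertex degrees are even, and the \emph{girth} of a hypergraph is the least size of an even cover. Equivalently, the girth is the minimum distance of the binary code whose parity-check matrix is the incidence matrix of the hypergraph. Feige~\cite{Feige} conjectured a Moore bound in this setting. It was proved by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW}, with girth $O_k(\rho\log n)$, and independently by Schmidhuber and Hastings in the following stronger form.

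\begin{theorem}[Hypergraph Moore bound~\cite{SH}]\label{thm:known}
There is an absolute constant $C$ such that, for $k\ge3$ and $1\le\rho\le n$, every $k$-uniform hypergraph on $n$ vertices with more than $Cn(n/\rho)^{k/2-1}$ hyperedges has girth at most $C\rho\log(en/\rho)$.
\end{theorem}

Our first result improves the dependence on $k$ and allows arbitrarily small $\rho$.

\begin{theorem}[Uniform Moore bound]\label{thm:uniform}
There is an absolute constant $C$ such that, for $k\ge3$ and $0<\rho\le n/2$, every $k$-uniform hypergraph on $n$ vertices with $m\ge n(n/\rho)^{k/2-1}$ hyperedges has girth at most
\[
 C\,\frac{\log(n/\rho)}{\log(1+k/\rho)}.
\]
\end{theorem}

This improves Theorem~\ref{thm:known} by a factor of order $\rho\log(1+k/\rho)$, which is $\Omega(\log k)$ for all $\rho\ge1$ and $\Theta(k)$ for $\rho\ge k$. (For $\rho>n/2$, Theorem~\ref{thm:known} only needs that any $n+1$ vectors in $\F_2^n$ are dependent.) Our main result treats the dense range $m\ge n^{k/2}$, where we can identify the leading constant.

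\begin{theorem}[Asymptotically sharp Moore bound]\label{thm:sharp}
There are an absolute constant $C$ and constants $c_k$ such that, for all integers $k\ge3$ and $g\ge1$, every $k$-uniform hypergraph on $n$ vertices with girth greater than $g$ has
\[
 m\le c_k\,n^{\frac k2+(1+\eta)\frac{k}{2g}}\quad\text{hyperedges, where}\quad
 \eta=C\left(\frac{\log k}{k}+\frac1{\sqrt g}\right).
\]
\end{theorem}

The graph Moore bound gives this estimate with $\eta=1$ when $k$ and $g$ are even. No value $\eta<0$ is possible, by the following form of the standard random construction (cf.~\cite{LPS}).

\begin{proposition}\label{prop:random}
Let $n\ge k\ge3$ and $m\ge1$ be integers and let $g\ge2$ be real. If $4e\,m^{1-1/g}g^{k/2-1}\le\lfloor n/k\rfloor^{k/2}$, then some $k$-uniform hypergraph with $n$ vertices and $m$ hyperedges has girth greater than $g$.
\end{proposition}

Let $G(n,k,m)$ be the largest girth of a $k$-uniform hypergraph with $n$ vertices and $m\le\binom nk$ hyperedges.

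\begin{corollary}\label{cor:girth}
There are absolute constants $c,C>0$ such that the following hold for all $k\ge3$.
\begin{enumerate}
\item If $m=n(n/\rho)^{k/2-1}$ with $0<\rho\le n/2$, then
\[
 c\,\frac{\log(n/\rho)}{\log\bigl(1+\frac k\rho\log\frac n\rho\bigr)}
 \le G(n,k,m)\le
 C\,\frac{\log(n/\rho)}{\log\bigl(1+\frac k\rho\bigr)}.
\]
\item If $k$ is fixed, $n$ is large, and $m=\lambda n^{k/2}$ with $(\log n)^{\omega(1)}\le\lambda\le n^{o(1)}$, then
\[
 \left(\frac k2-o(1)\right)\log_\lambda n\le G(n,k,m)\le\left(\frac k2+C\log k\right)\log_\lambda n.
\]
\end{enumerate}
\end{corollary}

Proposition~\ref{prop:random} and Corollary~\ref{cor:girth} are proved in Appendix~\ref{app:random}. Part (2) determines the extremal girth up to a factor $1+O((\log k)/k)$. The two sides of part (1) agree up to a factor independent of $k$ when $\rho=\Omega(n)$ or $k/\rho\ge(\log (en/\rho))^{\Omega(1)}$, and they are always within a factor $O(\log(n/\rho))$.

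One would most like to know whether the lower bound in part (1) is always the truth. For fixed $k$ and $\rho\ge\log n$, this would mean girth $O(\rho)$, with no logarithm. We neither prove nor disprove this. For fixed $k$ and $\rho\ge1$, our upper bound has the same order as Theorem~\ref{thm:known}. The absolute constants in our proofs are large and have not been optimized.

\subsection{Related Work}

The dense range was studied first, in the language of sparse parity-check matrices. For fixed $k$ and even $g$, Lefmann, Pudl\'ak, and Savick\'y~\cite{LPS} constructed hypergraphs of girth greater than $g$ with $\Omega(n^{kg/(2(g-1))})$ hyperedges. When $g$ is a power of two, they proved the upper bound $O(n^{\lceil kg/(g-1)\rceil/2})$. This is tight if $g-1$ divides $k$, but it never goes below $n^{(k+1)/2}$. Naor and Verstra\"ete~\cite{NV} obtained $O(n^{k/2+ak/g})$ with $a\approx4/3$ by a reduction to cycles in graphs. For even $k$ and $g$, one gets $a=1$ by viewing each hyperedge as an edge between its two halves. Theorem~\ref{thm:sharp} gives $a=1/2+o(1)$, and $1/2$ is best possible.

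For $\rho\ge1$, Guruswami, Kothari, and Manohar~\cite{GKM} proved Feige's conjecture up to polylogarithmic factors using the Kikuchi graphs of~\cite{WEM}. The loss was reduced in~\cite{HKM,HKMMS} and removed in~\cite{BKNPW,SH}.

Our proof of Theorem~\ref{thm:uniform} is a refinement of these works. It uses the bucket decomposition of~\cite{GKM,HKM} with the thresholds of~\cite{SH}, the two-colored Kikuchi graph of~\cite{HKM}, and the ball-growing and polynomial arguments of~\cite{BKNPW}. Theorem~\ref{thm:sharp} needs a different method. It rests on repeated pairing, as in~\cite{LPS} and the algorithms of~\cite{BKW,Wagner}. The new step is to carry out this pairing on heavily overlapping sets of hyperedges.

\subsection*{Use of AI}

This paper, including its proofs, was written by an AI system.

\subsection*{Notation}

We write $H\subseteq\binom{[n]}k$ for the set of hyperedges, $m=|H|$, and $\log$ for the natural logarithm. The \emph{boundary} $\partial A$ of $A\subseteq H$ is the set of vertices lying in an odd number of members of $A$. Thus $\partial(A\sd B)=\partial A\sd\partial B$, and an even cover is a nonempty set with empty boundary. Auxiliary graphs may have parallel edges, and their vertices are called \emph{states}.

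\section{Proof of Theorem~\ref{thm:uniform}}

\subsection{Proof Sketch}

We prove the following tradeoff, for both parities of $k$ at once.

\begin{proposition}\label{prop:tradeoff}
Let $k\ge3$, $k/n\le p\le1/2$, and $D>1$. If $m\ge2^{9k}Dnp^{1-k/2}$, then $H$ has girth at most $6+60pn\log(1/p)/\log D$.
\end{proposition}

We build a Kikuchi graph on sets of size $O(pn)$ whose balls grow by a factor $D$ at each step, up to a radius proportional to the girth. Every loss in the construction is at most $2^{O(k)}$. Multiplying $p$ by a large absolute constant pays for all these losses and still leaves $D=2^{\Omega(k)}$, which is the source of the saving.

\subsection{Choice of Parameters and Large $\rho$ Case}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} from Proposition~\ref{prop:tradeoff}]
Put
\[
 \Phi=\frac{\log(n/\rho)}{\log(1+k/\rho)},\qquad \rho'=\max\{\rho,k\},\qquad p=\frac{2^{55}\rho'}{n}.
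\]
Since $1+k/\rho\le(n/\rho)^2$, we have $\Phi\ge1/2$. Also $\Phi\ge(\rho/k)\log2$, so $\Phi\ge\rho'/(2k)$. We will use that $k/2-1\ge k/6$.

Suppose that $p>1/2$, and let $s=\lceil6n/k\rceil$, so that $s=O(\rho'/k)=O(\Phi)$. We have $m\ge2^{k/6}n>n$. If $s>n$, the girth is at most $n+1\le s$. Otherwise $\binom ms\ge(m/s)^s\ge2^n$, so two distinct sets of at most $s$ hyperedges have the same boundary, and the girth is at most $2s$.

Suppose that $p\le1/2$. Then
\[
 m\ge np^{1-k/2}(2^{55}\rho'/\rho)^{k/6}=2^{9k}Dnp^{1-k/2},\qquad\text{where } D=(2\rho'/\rho)^{k/6}.
\]
By Proposition~\ref{prop:tradeoff}, the girth is
\[
 O\left(1+\frac{\rho'\log(n/\rho)}{k\log(2\rho'/\rho)}\right).
\]
This is $O(\Phi)$, because $(k/\rho')\log(2\rho'/\rho)\ge\log2\cdot\log(1+k/\rho)$ both when $\rho\ge k$ and when $\rho<k$.
\end{proof}

For the rest of this section, assume the hypotheses of Proposition~\ref{prop:tradeoff}.

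\subsection{Hypergraph Decomposition}

For $0\le j\le k-1$, put $\tau_j=\max\{2,\lceil p^{k/2-j}\rceil\}$, so that
\begin{equation}\label{eq:tau}
 p^{k/2-j}\le\tau_j\le2\max\{1,p^{k/2-j}\}.
\end{equation}
For $1\le j\le k-1$, a \emph{bucket of type $j$} is a set of exactly $\tau_j$ hyperedges containing a common set $U$ of size $k-j$, its \emph{center}. Remove buckets from $H$ one at a time, always choosing the smallest available type, until none is left. Each removed bucket $\BBB$, with type $j$ and center $U$, satisfies
\begin{equation}\label{eq:spread}
 |\{E\in\BBB:T\subseteq E\}|\le\tau_{j-|T|}\qquad\text{for all }T\subseteq[n]\setminus U\text{ with }|T|\le j.
\end{equation}
This is clear for $|T|\in\{0,j\}$ and otherwise follows from the minimality of $j$. At the end, each vertex lies in fewer than $\tau_{k-1}\le2p^{1-k/2}$ remaining hyperedges. Hence the removed buckets contain at least $m/2$ hyperedges. From now on, ``bucket'' means one of these.

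\subsection{Reduction to a Dense Subgraph}

The states of our Kikuchi graph are the subsets of $[n]\times\{1,2\}$. Split each bucket $\BBB$, with type $j$ and center $U$, into parts $\BBB^1,\BBB^2$ of size at least $\tau_j/3$. For $E\in\BBB^\alpha$, let $R_E=(E\setminus U)\times\{\alpha\}$. The graph $K_\BBB$ has an edge labeled $\{E,F\}$ between $S$ and $S\sd R_E\sd R_F$ whenever $E\in\BBB^1$, $F\in\BBB^2$, and
\[
 \{|S\cap R_E|,\ |S\cap R_F|\}=\{\lfloor j/2\rfloor,\lceil j/2\rceil\}.
\]
This condition is symmetric in the two endpoints, and they have the same size. Let $K$ be the union of the graphs $K_\BBB$.

\begin{lemma}[Dense subgraph]\label{lem:core}
For some $1\le\ell\le12pn$, the graph $K$ has a nonempty subgraph $K^\star$ on states of size $\ell$ with minimum degree at least $2\cdot16^kD\ell$, in which the edges from any one bucket form a graph of maximum degree at most $16^k$.
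\end{lemma}

\begin{proof}
Let $\mu$ be the law of the random state containing each element independently with probability $p$. Fix a bucket $\BBB$ of type $j$. Give each directed edge $(S,E,F)$ of $K_\BBB$ the weight $\mu(S)$, which is unchanged by reversing the edge. By~\eqref{eq:tau}, the total weight is at least
\begin{equation}\label{eq:weight}
 (\tau_j/3)^2p^j(1-p)^j\ge\frac{|\BBB|\,p^{k/2}}{9\cdot2^k}.
\end{equation}

Choose a directed edge with probability proportional to its weight, and condition on $E$, $F$, and $S\cap(R_E\cup R_F)$. The other elements lie in $S$ independently with probability $p$, so $\mathbb E|S|\le j+2pn\le3pn$.

Let $a_\alpha$ count the $E'\in\BBB^\alpha$ with $|S\cap R_{E'}|\ge\lfloor j/2\rfloor$. The degree of $S$ in $K_\BBB$ is at most $a_1a_2$, and $a_1,a_2$ are conditionally independent. To bound $a_1$, sum over all $E'\in\BBB^1$ and all $I\subseteq R_{E'}$ of size $\lfloor j/2\rfloor$, and group the terms according to $T=I\cap R_E$. By~\eqref{eq:spread},
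\[
 \mathbb E\,a_1\le\sum_{T\subseteq R_E,\ |T|\le\lfloor j/2\rfloor}2^j\,\tau_{j-|T|}\,p^{\lfloor j/2\rfloor-|T|}\le2\cdot4^j\le\frac{4^k}2.
\]
Here $\tau_{j-|T|}\,p^{\lfloor j/2\rfloor-|T|}\le2\max\{1,p^{k/2-\lceil j/2\rceil}\}=2$, by~\eqref{eq:tau} and $j\le k-1$. The same bound holds for $a_2$, so the expected degree of $S$ is at most $16^k/4$.

Delete each edge of $K_\BBB$ that has an endpoint of size greater than $12pn$, or of degree greater than $16^k$ in $K_\BBB$. By Markov's inequality and symmetry under reversal, at least a quarter of the weight survives. Do this for every bucket. By~\eqref{eq:weight}, the remaining graph satisfies
\[
 \sum_S\mu(S)\deg(S)\ge\frac{mp^{k/2}}{72\cdot2^k}\ge\frac{2^{8k}Dpn}{72}\ge4\cdot16^kD\cdot12pn,
\]
where the last step uses $16^k\ge4096$. Edges preserve size, and $\mu$ is constant on states of a given size. So for some $1\le\ell\le12pn$, the states of size $\ell$ have average degree at least $4\cdot16^kD\ell$. Repeatedly deleting states of degree less than half this value leaves the required subgraph.
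\end{proof}

\subsection{From Low Density to Small Even Covers}

\begin{lemma}\label{lem:density}
If $H$ has girth greater than $4q+2$, then every ball $\NNN$ of radius at most $q$ in $K^\star$ spans at most $16^k\ell|\NNN|$ edges of $K^\star$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tradeoff} from Lemma~\ref{lem:density}]
Let $q=\lfloor15pn\log(1/p)/\log D\rfloor+1$, and suppose that the girth exceeds $4q+2$. Let $\NNN_i$ be the ball of radius $i$ about a fixed state of $K^\star$. Every edge meeting $\NNN_i$ lies inside $\NNN_{i+1}$. Hence, for $i<q$,
\[
 2\cdot16^kD\ell\,|\NNN_i|\le2\cdot16^k\ell\,|\NNN_{i+1}|,
\]
and so $|\NNN_q|\ge D^q>p^{-15pn}$. But the number of states of size $\ell$ is at most $p^{-\ell}(1+p)^{2n}\le p^{-12pn}e^{2pn}\le p^{-15pn}$, a contradiction.
\end{proof}

\subsection{Density Bound via Polynomial Method}

The following argument is from~\cite{BKNPW}.

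\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $S_0$ be the center of the ball. For $S\in\NNN$, let $A(S)\subseteq H$ be the symmetric difference of the labels along a fixed shortest path from $S_0$ to $S$.

Let $\pi(S)$ be the set of $v\in[n]$ such that exactly one of $(v,1),(v,2)$ lies in $S$. Across an edge labeled $\{E,F\}$, the set $\pi(S)$ changes by $E\sd F$. If this edge joins $S,S'\in\NNN$, then $A(S)\sd A(S')\sd\{E,F\}$ therefore has empty boundary. It has at most $4q+2$ members, so it is empty:
\begin{equation}\label{eq:palette}
 A(S)\sd A(S')=\{E,F\}.
\end{equation}

Let $x_E\colon\NNN\to\F_2$ be the indicator of $E\in A(S)$. The state $S$ is the symmetric difference of $S_0$ and the sets $R_E$ with $E\in A(S)$. So for each $v\in[n]\times\{1,2\}$, the indicator of $v\in S$ is an affine function of the $x_E$. All states have size $\ell$, so the indicator of any one state is a product of $\ell$ such functions. Consequently, $\F_2^\NNN$ has a basis of monomials of degree at most $\ell$ in the $x_E$.

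Fix a bucket $\BBB$, and suppose that its edges in $K^\star[\NNN]$ form a graph on $\NNN$ with $c$ connected components. By~\eqref{eq:palette}, a monomial with no variable from $\BBB$ is constant on each component. Hence at least $|\NNN|-c$ basis monomials contain a variable from $\BBB$. The graph has at most $2(|\NNN|-c)$ non-isolated states, and thus at most $16^k(|\NNN|-c)$ edges. Summing over buckets proves the lemma, since each of the $|\NNN|$ basis monomials involves at most $\ell$ buckets.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Proof Sketch}

Say that a family of $n^{f/2+\sigma}$ sets of hyperedges, each with boundary of size $f$, has \emph{surplus} $\sigma$. If $m=n^{k/2+\varepsilon}$, then walks with $s$ hyperedges give a family with $f\approx k$ and surplus $\varepsilon s$. The Moore argument waits until the surplus exceeds $k/2$ and then finds two walks with the same boundary. The resulting even cover has about $k/\varepsilon$ hyperedges.

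We start pairing much earlier. Take symmetric differences of sets that agree on $f/2+\sigma$ boundary vertices. This should double both the size and the surplus, while reducing $f$ by $2\sigma$. The reductions form a geometric series, so the boundary is exhausted when the surplus is about $k/2$. The even cover then has only about $k/(2\varepsilon)$ hyperedges.

The difficulty is that our sets far outnumber the hyperedges. They overlap, and many pairs could have the same symmetric difference. We therefore keep the boundary inside a few marked hyperedges. If two paired sets share no marked hyperedge, the pair can essentially be recovered from its symmetric difference. If they share one, extra boundary vertices cancel, and this gain lets us finish by pairing disjoint sets. We obtain the following.

\begin{proposition}\label{prop:doubling}
For every $k$ there is $c_k$ such that the following holds. Let $J\ge6$ and $t\ge2$ be integers with $2^J(J+2)\le k$ and $2^{J+1}t\le\sqrt n$. Put $\gamma=k/2+32k/2^J$. If
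\[
 m\ge c_k\,n^{k/2+\gamma/(2^{J+1}t)},
\]
then $H$ has girth at most $2^{J+1}t$.
\end{proposition}

\subsection{Choice of Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} from Proposition~\ref{prop:doubling}]
Let $C_0$ be the constant of Theorem~\ref{thm:uniform}. We first show that girth greater than $g$ implies
\begin{equation}\label{eq:crude}
 m\le n^{k/2+C_0k/g}.
\end{equation}
This is trivial if $g<2C_0$ or $m\le n^{k/2}$. Otherwise write $m=n^{k/2}\rho^{1-k/2}$ with $\rho<1$. Theorem~\ref{thm:uniform} gives $g\le C_0(1+\log n/\log(1/\rho))$, so $\log(1/\rho)\le2C_0(\log n)/g$, and~\eqref{eq:crude} follows.

The bound~\eqref{eq:crude} proves the theorem if $k$ or $g$ is at most an absolute constant, or if $g>\sqrt n$. In the remaining case, let $J$ be the largest integer with
\[
 2^J\le\min\{k/(2\log_2k),\ \sqrt g\},
\]
and let $t=\lfloor g/2^{J+1}\rfloor$. Then $J$ and $t$ satisfy the conditions of Proposition~\ref{prop:doubling}, and $g-2\sqrt g\le2^{J+1}t\le g$. The theorem follows, since
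\[
 \frac{\gamma}{2^{J+1}t}\le\frac k{2g}\cdot\frac{1+64/2^J}{1-2/\sqrt g}
 =\frac k{2g}\left(1+O\left(\frac{\log k}k+\frac1{\sqrt g}\right)\right).\qedhere
\]
\end{proof}

For the rest of this section, assume the hypotheses of Proposition~\ref{prop:doubling}, with $c_k$ sufficiently large. Suppose for a contradiction that $H$ has girth greater than $2^{J+1}t$. Put
\[
 w=\lceil k/2\rceil,\qquad h=w-1,\qquad u=k/2^J,\qquad\sigma=\gamma/2^J.
\]
Note that $k\ge512$, $\gamma\le k$, $\sigma\le u$, and $J+2\le u$.

\subsection{From Near-Covers to Even Covers}

\begin{definition}
For $0\le j\le J$, a \emph{near-cover of level $j$} is a nonempty set $A\subseteq H$ with
\[
 |A|\le2^{j+1}t\qquad\text{and}\qquad|\partial A|\le2h(1-2^{j-J}).
\]
\end{definition}

A near-cover of level $J$ is an even cover of the forbidden size. The main lemma supplies a single near-cover, of unspecified level.

\begin{lemma}\label{lem:near}
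Every $H'\subseteq H$ with $|H'|\ge m/2$ contains a near-cover.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:doubling} from Lemma~\ref{lem:near}]
Remove near-covers from $H$ until fewer than $m/2$ hyperedges remain. Each has size at most $\sqrt n$. Since $k/2\ge h+1/2$, we obtain at least
\[
 \frac{m}{2(J+1)\sqrt n}\ge\frac{c_kn^h}{2(J+1)}\ge2^JM,\qquad\text{where }M=(n+1)^h,
\]
pairwise disjoint near-covers of the same level.

Consider any $N$ disjoint near-covers of level $j<J$. For each such $A$, choose a subset of $\partial A$ of size $\min\{h,|\partial A|\}$. There are at most $M$ possible subsets, so we can form $N'\ge(N-M)/2$ disjoint pairs whose two members have the same chosen subset. The union of a pair has boundary of size at most
\[
 2\bigl(2h(1-2^{j-J})-h\bigr)=2h(1-2^{j+1-J}),
\]
so it is a near-cover of level $j+1$. As $N'+M\ge(N+M)/2$, and we start with $N\ge2^JM$, at least one set survives to level $J$. This is the desired contradiction.
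\end{proof}

It remains to prove Lemma~\ref{lem:near}. Suppose that $|H'|\ge m/2$ and that $H'$ contains no near-cover. Since $2\lceil w/2\rceil\le h+2\le2h(1-2^{1-J})$, the absence of near-covers of level $1$ gives
\begin{equation}\label{eq:large-boundary}
 |\partial A|>2\lceil w/2\rceil\qquad\text{for all }A\subseteq H'\text{ with }1\le|A|\le4t.
\end{equation}

\subsection{Walks in the Pair Graph}

For each $E\in H'$, fix a partition $E=U_E\sqcup E^-\sqcup E^+$ into parts of sizes $\lfloor k/2\rfloor$, $\lfloor w/2\rfloor$, and $\lceil w/2\rceil$. The states of the \emph{pair graph} $\Gamma$ are the pairs $z=(P^-,P^+)$ of subsets of $[n]$ of sizes $\lfloor w/2\rfloor$ and $\lceil w/2\rceil$. There are at most $n^w$ states. For every two distinct $E,F\in H'$ with $U_E=U_F$, place one edge labeled $\{E,F\}$ between
\[
 (E^-,F^+)\qquad\text{and}\qquad(F^-,E^+).
\]
There are no loops, and $P^-\sd P^+$ changes by $E\sd F$ across this edge. The hyperedge $E$ supplies the first coordinate of one endpoint and the second coordinate of the other. A walk is \emph{non-backtracking} if consecutive edges are distinct.

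\begin{lemma}\label{lem:walks}
The labels along any non-backtracking walk of length at most $2t$ in $\Gamma$ are pairwise disjoint. There are at least $(c_k^2/64)^t\,n^{w+\sigma}$ non-backtracking walks of length $t$, and each is determined by its ordered pair of endpoints.
\end{lemma}

\begin{proof}
Consider a walk $z_0,z_1,\ldots$, where step $i$ joins $z_{i-1}$ to $z_i$. Suppose that a hyperedge $E$ occurs in steps $i<i'$, and choose $E,i,i'$ with $i'-i$ minimal. In step $i'$, the hyperedge $E$ supplies one coordinate of $z_{i'-1}$. Let $z\in\{z_{i-1},z_i\}$ be the state to which it supplies that same coordinate in step $i$.

By minimality, the labels on the segment from $z$ to $z_{i'-1}$ are disjoint. The ends of this segment share a coordinate, so the union of its labels has boundary of size at most $2\lceil w/2\rceil$. By~\eqref{eq:large-boundary}, the segment is empty, that is, $z=z_i$ and $i'=i+1$. The labels of steps $i$ and $i+1$ are then $\{E,F\}$ and $\{E,F'\}$, with $F\ne F'$. We have $U_F=U_{F'}$, and $F,F'$ supply the same coordinate of $z_i$. Thus $|F\sd F'|\le2\lceil w/2\rceil$, contradicting~\eqref{eq:large-boundary}. This proves the first assertion.

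It follows that $\Gamma$ has no cycle of length at most $2t$, including length two, as its labels would form an even cover of size at most $4t$. So a non-backtracking walk of length $t$ is determined by its endpoints.

Put $\delta=m^2/(32n^k)\ge2$. Since $|H'|\ge2n^{\lfloor k/2\rfloor}$, convexity shows that $\Gamma$ has at least $|H'|^2/(4n^{\lfloor k/2\rfloor})\ge2\delta n^w$ edges. Repeatedly deleting states of degree less than $\delta$ leaves at least $\delta n^w$ edges and minimum degree at least $\delta$. The number of non-backtracking walks of length $t$ is therefore at least
\[
 \delta n^w(\delta-1)^{t-1}\ge n^w(\delta/2)^t\ge(c_k^2/64)^t\,n^{w+\sigma}.\qedhere
\]
\end{proof}

\subsection{Doubling Marked Sets}

For $0\le j\le J-4$, define $\sigma_j=2^j\sigma$, $r_j=2^{j+2}$, and even integers $f_j$ by
\[
 f_0=2w,\qquad f_{j+1}=f_j-2\lfloor\sigma_j\rfloor.
\]
Summing the recursion gives $2w-2\sigma_j\le f_j\le2w-2\sigma_j+2\sigma+2j$. Use $\sigma\le u$, $j+1\le u$, and $\sigma_j\ge(h+32u)2^{j-J}$ in the upper estimate. Use $\sigma_j\le k/16$ and $r_j\le2^{J-2}$ in the lower estimate. We obtain
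\begin{equation}\label{eq:f-bounds}
 f_j\le2h(1-2^{j-J})+4u-64u\,2^{j-J}
 \qquad\text{and}\qquad
 \left\lfloor\frac{f_j}{r_j}\right\rfloor\ge\frac{7u}2-1\ge2u.
\end{equation}

\begin{definition}[Marked set]
A set $A\subseteq H'$ is \emph{$j$-marked} if $|A|\le2^{j+1}t$ and there are distinct $E_1,\ldots,E_{r_j}\in A$ and subsets $X_i\subseteq E_i$ such that
\[
 \partial A=X_1\sd\cdots\sd X_{r_j},
\]
where the sizes $|X_i|$ sum to $f_j$ and differ by at most one. Let $N_j$ be the number of $j$-marked sets.
\end{definition}

\begin{lemma}[Doubling]\label{lem:marked}
There is $L=L(k)\ge1$ such that, if $c_k$ is sufficiently large, then $N_j\ge L^t\,n^{f_j/2+\sigma_j}$ for all $0\le j\le J-4$.
\end{lemma}

\begin{proof}
The inductive step will fix $L$ independently of $c_k$. The base case then fixes $c_k$.

\emph{Base case.} Take a walk counted in Lemma~\ref{lem:walks}, and let $A$ be the union of its labels. The four coordinates of its endpoints lie in the four distinct hyperedges of its first and last labels, and they show that $A$ is $0$-marked. These coordinates determine the walk, so a given $A$ arises from at most $(2^k\cdot2t)^4\le2^{4(k+1)t}$ walks. The bound on $N_0$ follows once $c_k^2\ge64\cdot2^{4(k+1)}L$.

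\emph{Assigning roles.} Assume the bound for some $j<J-4$, and write $r=r_j\le k$. Fix one marking of each $j$-marked set. As in color-coding~\cite{AYZ}, give each $E\in H'$ an independent uniformly random \emph{role} $(i,X)$, where $0\le i\le r$ and $X\subseteq E$. Keep a $j$-marked set $A$ if each $E_i$ has role $(i,X_i)$ and all other members of $A$ have role $(0,\emptyset)$.

Put $L_1=((k+1)2^k)^{2k}$. Since $|A|\le kt$, each $A$ is kept with probability at least $L_1^{-t}$. Fix an assignment of roles for which the family $\FFF$ of kept sets satisfies
\[
 |\FFF|\ge(L/L_1)^t\,n^{f_j/2+\sigma_j}.
\]

\emph{Pairing.} Choose integers $y_1,\ldots,y_r$ that sum to $f_{j+1}/2$ and differ by at most one. By~\eqref{eq:f-bounds} for $j+1$ and for $j$,
\[
 2u\le y_i\le\lceil f_j/(2r)\rceil\le\lfloor f_j/r\rfloor\le|X_i|.
\]
For $A\in\FFF$, let $Y_i$ consist of the $y_i$ smallest elements of $X_i$, and call $(X_i\setminus Y_i)_{i=1}^r$ the \emph{key} of $A$. The sets in a key have total size
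\[
 b=f_j-f_{j+1}/2=f_j/2+\lfloor\sigma_j\rfloor\le k,
\]
so there are at most $(rn)^b\le L_1n^b$ keys. Set $L=2^{k+1}L_1^3$, so that $|\FFF|\ge2L_1n^b$. By Cauchy--Schwarz, at least $|\FFF|^2/(2L_1n^b)$ ordered pairs of distinct sets $A,\tilde A\in\FFF$ have the same key.

For such a pair, the set $B=A\sd\tilde A$ is nonempty and has size at most $2^{j+2}t$. Writing a tilde for the data of $\tilde A$, we have
\begin{equation}\label{eq:new-boundary}
 \partial B=Y_1\sd\cdots\sd Y_r\sd\tilde Y_1\sd\cdots\sd\tilde Y_r.
\end{equation}

\emph{Marked hyperedges do not cancel.} Suppose that $E_i\in\tilde A$ for some $i$. The only member of $\tilde A$ whose role has first entry $i$ is $\tilde E_i$. Hence $E_i=\tilde E_i$, and the role of this hyperedge gives $X_i=\tilde X_i$ and $Y_i=\tilde Y_i$. These two terms cancel in~\eqref{eq:new-boundary}, so by~\eqref{eq:f-bounds},
\[
 |\partial B|\le f_{j+1}-2y_i\le f_{j+1}-4u\le2h(1-2^{j+1-J}).
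\]
Then $B$ is a near-cover in $H'$, contrary to our assumption. Thus no $E_i$ lies in $\tilde A$, and likewise no $\tilde E_i$ lies in $A$. The $2r=r_{j+1}$ hyperedges $E_i,\tilde E_i$ are therefore distinct members of $B$, and~\eqref{eq:new-boundary} shows that $B$ is $(j+1)$-marked.

\emph{Recovering the pair.} For each $1\le i\le r$, exactly two members of $B$ have a role with first entry $i$. Choosing which of them is $E_i$, for every $i$, determines all the $X_i$ and hence $\partial A$. This determines $A$, because two distinct sets of size at most $2^Jt$ with the same boundary would give an even cover of size at most $2^{J+1}t$. It then determines $\tilde A=A\sd B$. So each $B$ arises from at most $2^r\le2^k$ pairs, and
\[
 N_{j+1}\ge\frac{|\FFF|^2}{2^{k+1}L_1n^b}
 \ge\frac{(L/L_1)^{2t}}{2^{k+1}L_1}\,n^{f_j+2\sigma_j-b}
 \ge L^t\,n^{f_{j+1}/2+\sigma_{j+1}}.\qedhere
\]
\end{proof}

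\begin{proof}[Proof of Lemma~\ref{lem:near}]
By Lemma~\ref{lem:marked}, there is a $(J-4)$-marked set $A\subseteq H'$. It is nonempty and has size at most $2^{J-3}t$. By~\eqref{eq:f-bounds}, $|\partial A|\le f_{J-4}\le2h(1-2^{-4})$. So $A$ is a near-cover of level $J-4$, contradicting the assumption that $H'$ has none.
\end{proof}

\appendix

\section{Proofs of Proposition~\ref{prop:random} and Corollary~\ref{cor:girth}}\label{app:random}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Fix $k$ disjoint vertex sets of size $Q=\lfloor n/k\rfloor$. Draw $2m$ hyperedges independently, each with one uniformly random vertex from every part. Call a nonempty set of $s\le g$ draws \emph{bad} if it covers every vertex an even number of times. This requires that in each part the $s$ vertices can be matched into equal pairs, which has probability at most $(s/Q)^{ks/2}$. The expected number of bad sets is therefore at most
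\[
 \sum_{1\le s\le g}\left(\frac{2em}s\right)^s\left(\frac sQ\right)^{ks/2}
 \le\sum_{1\le s\le g}\left(\frac{2em\,g^{k/2-1}}{Q^{k/2}}\right)^s
 \le\sum_{1\le s\le g}\frac{m^{s/g}}{2^s}\le m.
\]
Take an outcome with at most $m$ bad sets, and delete one draw from each. At least $m$ draws remain. They are distinct because $g\ge2$, and any $m$ of them form the required hypergraph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
The upper bound in (1) is Theorem~\ref{thm:uniform}. For the lower bound, $\lfloor n/k\rfloor\ge n/(2k)$ gives, for every $g>0$,
\[
 4em\,g^{k/2-1}\lfloor n/k\rfloor^{-k/2}\le8ek\,(2kg/\rho)^{k/2-1}\le(C_1kg/\rho)^{k/2-1}
\]
with an absolute constant $C_1\ge1$. Put $x=\log(n/\rho)$, $y=kx/\rho$, and $g=x/(C_1\log(1+y))$. We may assume $g\ge2$, as otherwise the bound is trivial. Now
\[
 C_1kg/\rho=y/\log(1+y)\le1+y\le(n/\rho)^{1/g}.
\]
So the first display is at most $m^{1/g}$, and Proposition~\ref{prop:random} applies.

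For the lower bound in (2), take $g=(k/2-\varepsilon)\log_\lambda n$ with $0<\varepsilon<1$ fixed. Then $4em\,g^{k/2-1}\lfloor n/k\rfloor^{-k/2}=\lambda^{1+o(1)}$, whereas $m^{1/g}\ge\lambda^{k/(k-2\varepsilon)}$. Proposition~\ref{prop:random} applies for large $n$.

For the upper bound, let $C$ be the constant of Theorem~\ref{thm:sharp} and take $g=\lfloor(k/2+C\log k)\log_\lambda n\rfloor$, which tends to infinity. Then $(1+\eta)k/2=k/2+(C/2)\log k+o(1)$. Girth greater than $g$ would imply $\lambda\le c_k\lambda^{1-\Omega_k(1)}$, which fails for large $n$.
\end{proof}

\end{document}
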